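\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Orthogonality Catastrophe without Luttinger behavior\\
in the 2D Hubbard Model with a single spin flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One spin-up electron in a half filled band of spin-down electrons on the
square lattice is studied with a two-loop renormalization group, whose
corrections are estimated order by order in the interaction $U$. Numerical
work indicated that the quasiparticle weight $Z$ of this electron decays as
a power of the number of sites $L$, as in a Luttinger liquid. We find that at
weak coupling $Z$ does vanish, but more slowly than any power:
$\ln Z\simeq-C\,(U^2\ln L)^{1/\nu}$, with the universal exponent
$\nu=\frac{\pi^2}{2}\ln2-\frac74\zeta(3)=1.3169\ldots$. The effective mass
diverges at the same time. The singularity comes from the van Hove points,
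not from the flat parts of the Fermi surface. The power law is a long
transient, with exponent $U^2/(32\pi^2t^2)$ in the Hubbard model, and the whole
crossover to the asymptotic law is reduced to quadratures.
\end{abstract}
\maketitle

Whether a Fermi liquid can fail in two dimensions (2D) at arbitrarily weak
coupling has been debated since the early work on the cuprates
\cite{anderson90}. The question is simplest when a single electron moves
through a Fermi sea of the opposite spin, because the sea itself is then free.
If the added electron is immobile, its quasiparticle weight $Z$ vanishes as a
power of the volume \cite{anderson67,nd}. In one dimension the power law
survives when the electron moves \cite{zotos,orso}. In higher dimensions recoil
normally restores a finite weight \cite{rosch}.

Sorella \cite{sorella} studied this problem in the 2D Hubbard model and found
an exception when the sea is half filled. There second order perturbation theory
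diverges logarithmically, which he attributed to nesting. His Monte Carlo data
at $U=4t$ suggested a Luttinger-like law $Z\propto L^{-\theta}$ with
$\theta\sim0.04$. Diagrammatic Monte Carlo has since confirmed a finite weight
at lower filling \cite{pascual}, but to our knowledge the asymptotic behavior
at half filling has not been determined. The closest analytical work is that
of Caracanhas and Pereira \cite{cp} on an impurity at a quadratic band touching.
They observed that a contact interaction is marginal when both the bath and the
impurity disperse quadratically. They followed the flow of the coupling, the mass
and the weight, with the vertex taken at one loop, and found either a finite weight
or a power law. For particle-hole symmetric bands they reported a strictly
marginal coupling.

In this paper we apply the same strategy to the square lattice, where neither
outcome occurs. The coupling decreases at two loops while the mass grows without
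bound. The competition between the two effects gives
\begin{equation}
\ln Z\simeq-C\,(U^2\ln L)^{1/\nu},\qquad
\nu=\frac{\pi^2}{2}\ln2-\frac74\,\zeta(3)=1.3169\ldots
\label{main}
\end{equation}
as $L\to\infty$, for small $U\ne0$ of either sign. The derivation is a
perturbative renormalization group (RG) analysis. We estimate every order of the
expansion and show that its parameter stays small at all scales. We do not prove
that the series converge.

We consider one $d$ electron (the impurity) and a half filled band of $c$
electrons, with the hamiltonian
\begin{equation}
H=\sum_k\xi_k\,c_k^\dagger c_k+\sum_p\epsilon_p\,d_p^\dagger d_p
+U\sum_R\Big(c_R^\dagger c_R-\frac12\Big)d_R^\dagger d_R .
\end{equation}
Here $\xi_k=-2t_c(\cos k_x+\cos k_y)$, $\epsilon_p=2t_d(2-\cos p_x-\cos p_y)$
and $0<t_d\le t_c$. Up to a constant, $t_d=t_c=t$ is the Hubbard model. We set
$t_c=1$ and write $g_0=U/t_c$ and $r_0=t_d/t_c$. As in Ref.~\cite{sorella}, the
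lattice is periodic and tilted by $45$ degrees, with $L=2l^2$ sites and odd $l$.
The half filled Fermi sea $|\psi_F\rangle$ is then a closed shell. The quantity
of interest is
\begin{equation}
Z=|\langle\psi_G|d^\dagger_{p=0}|\psi_F\rangle|^2 ,
\end{equation}
where $|\psi_G\rangle$ is the zero momentum state that evolves from the free
ground state when $U$ is switched on.

The $c$ electrons can be traced out exactly. Let $X_\tau$ be the random walk
generated by $\epsilon_p$, and let brackets denote the average over it. Measuring
energies from that of $|\psi_F\rangle$, we have
\begin{equation}
\langle\psi_F|d_p\,e^{-TH}d_p^\dagger|\psi_F\rangle
=\big\langle e^{-ip\cdot X_T}\det(1+g_0K)\big\rangle,\qquad
K(\tau,\tau')=G(X_\tau-X_{\tau'},\tau-\tau'),
\label{path}
\end{equation}
for $0<\tau,\tau'<T$. On the infinite lattice, which we treat first,
\begin{equation}
G(x,\tau)=\int\!\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot x-\tau\xi_k}
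\big[\Theta(\tau)\Theta(\xi_k)-\Theta(-\tau)\Theta(-\xi_k)\big].
\end{equation}
The term $-\frac12$ in $H$ cancels the tadpoles. A single impurity cannot form
loops, so $G$ is never renormalized.

The band has two saddle points on the Fermi surface, $(0,\pi)$ and $(\pi,0)$.
With momenta measured from the first, and $k_{1,2}=(k_x\pm k_y)/\sqrt2$,
\begin{equation}
\xi_k=4\sin\frac{k_1}{\sqrt2}\,\sin\frac{k_2}{\sqrt2}\simeq2k_1k_2=k_x^2-k_y^2 .
\end{equation}
At the second saddle the sign is opposite. The exchange $k_x\leftrightarrow k_y$
reverses the sign of $\xi_k$. Combined with a particle-hole transformation of the
$c$ electrons, it maps $U$ to $-U$ and leaves each saddle in place. Hence the
impurity propagator is even in $U$, and the scattering amplitude at a saddle is
odd.

We first show that only the saddles matter at long times. Use a smooth partition
of the zone into boxes $|k_1|\sim2^{-i}$, $|k_2|\sim2^{-j}$ around each saddle.
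No box is cut by the Fermi surface, and $|\xi_k|\sim2^{-i-j}$ on each. One
integration by parts in $k_1$ bounds the contribution of a box to $G$ by a
constant times
\begin{equation}
\frac{2^{-i-j}\exp(-c\,|\tau|\,2^{-i-j})}{1+2^{-i}|x_1|},
\end{equation}
and the same holds with $(j,x_2)$ in the denominator. The numerator, summed over
$j$, is $O(1/|\tau|)$. Now put $x=X_\tau$ and write
$\|A\|_n=\langle|A|^n\rangle^{1/n}$, with $n\ge2$. No value of $x_1$ has
probability larger than $O(|\tau|^{-1/2})$. The inverse of the denominator
therefore has norm $O[(2^{-i}|\tau|^{1/2})^{-1/n}]$, and the sum over $i$ is
geometric. The part $G_{>\Lambda}$ of $G$ due to momenta farther than $\Lambda$
from both saddles thus obeys
\begin{equation}
\|G_{>\Lambda}(X_\tau,\tau)\|_n\le\frac{C_n}{|\tau|}\,
\big(\Lambda|\tau|^{1/2}\big)^{-1/n}.
\label{far}
\end{equation}
The remaining momenta fill an area $O(\Lambda^2)$. Choosing
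$\Lambda=|\tau|^{-1/2}$ gives
\begin{equation}
\|G(X_\tau,\tau)\|_n\le\frac{C_n'}{1+|\tau|}.
\label{all}
\end{equation}
By Eq.~(\ref{far}) the flat, nested parts of the Fermi surface give only power
law corrections.

These bounds fix the power counting at every order. By H\"older's inequality and
Eq.~(\ref{all}), each fermion line of a diagram costs the inverse of its duration,
however the lines overlap. Divide the time integrals into sectors according to the
relative sizes of the gaps between consecutive vertices. In each sector the
vertices form nested clusters. A cluster with $V$ vertices and $2h$ external
fermion legs has $V-1$ relative times and $V-h$ internal lines. If it has duration
$\tau$ and lies at a distance $\tau'\gg\tau$ from the other vertices, it carries
the factor $(\tau/\tau')^{h-1}$. Only $h=0$ and $h=1$ can diverge.

A cluster with $h=0$ modifies the impurity propagator inside a long gap. When it
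is expanded in its duration and displacement, the derivatives act on the smooth
diffusion kernel of that gap. By square symmetry, the terms up to first order in
$\tau/\tau'$ are proportional to $1$, $\partial_\tau$ and $\nabla^2$. The
remainder gains $(\tau/\tau')^2$. For $h=1$, apply Eq.~(\ref{far}) with
$\Lambda=(\tau\tau')^{-1/4}$ to the lines that cross the two neighboring gaps. Up
to a positive power of $\tau/\tau'$, their momenta lie within $\Lambda$ of a
saddle. The two legs then do not resolve the size $\tau^{1/2}$ of the cluster,
which acts as a contact vertex. If the legs belong to different saddles, the
impurity has momentum close to $(\pi,\pi)$ in one of the two gaps, and the
contribution is exponentially small. Rotation by $90$ degrees makes the contact
vertices of the two saddles equal.

All divergences are therefore absorbed in the threshold energy, the weight, the
mass and a single coupling. After these subtractions every cluster carries a
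positive power of $\tau/\tau'$, which is the standard criterion for
renormalizability \cite{weinberg}. Let ${\cal G}(p,\lambda)$ be the Laplace
transform of Eq.~(\ref{path}) at an energy $\lambda$ below the exact threshold.
Let $\Gamma(\lambda)$ be the amputated vertex, with fermion legs at a saddle and
at zero frequency. We define running parameters at $p=0$ by
\begin{equation}
{\cal Z}^{-1}=\frac{\partial{\cal G}^{-1}}{\partial\lambda},\qquad
r={\cal Z}\,\frac{\partial{\cal G}^{-1}}{\partial(p^2)},\qquad
g={\cal Z}\,\Gamma .
\end{equation}
The logarithmic derivatives of these three quantities with respect to
$s=\ln(1/\lambda)$ depend only on $g$ and $r$, and by symmetry they are even in
$g$. It is convenient to write the mass ratio as
\begin{equation}
1/r=\cosh\alpha .
\end{equation}

The flows of ${\cal Z}$ and $r$ follow from the second order self-energy. Let
$S(Q,\omega)$ be the density of particle-hole pairs with momentum $Q$ and energy
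$\omega$ at one saddle. Write the hole momentum as
$q_{1,2}=Q_{1,2}(v_+\pm v_--1)/2$. Then
\begin{equation}
\xi_q=\frac{\xi_Q}{4}\big[(v_+-1)^2-v_-^2\big],\qquad
\xi_{q+Q}=\frac{\xi_Q}{4}\big[(v_++1)^2-v_-^2\big],
\end{equation}
so that $\omega=\xi_Qv_+$ and $d^2q=\frac14|\xi_Q|\,dv_+dv_-$. The conditions
$\xi_q<0<\xi_{q+Q}$ leave a range of $v_-$ of total length $4\min(1,|v_+|)$. This
gives the known form \cite{pattnaik}
$S=(4\pi^2)^{-1}\min(1,\omega/|\xi_Q|)$. With both saddles included,
\begin{equation}
{\cal G}^{-1}=\lambda+rp^2-2g^2\int\!\frac{d^2Q}{(2\pi)^2}\int\!
\frac{S(Q,\omega)\,d\omega}{\lambda+\omega+r(p-Q)^2}+{\rm const}.
\label{sigma}
\end{equation}
Thus ${\cal Z}^{-1}=1+g^2I$, where to logarithmic accuracy
\begin{align}
I&=2\int\!\frac{d^2Q}{(2\pi)^2}\int\!\frac{S\,d\omega}{(\lambda+\omega+rQ^2)^2}
\nonumber\\
&=\frac{s}{16\pi^4}\int_0^{2\pi}\!d\varphi\,
\frac{\ln(1+|\cos2\varphi|/r)}{|\cos2\varphi|}
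=\frac{s}{8\pi^4}\Big(\alpha^2+\frac{\pi^2}{4}\Big).
\label{I}
\end{align}
The last step follows by differentiating with respect to $1/r$ and using
$\int_0^{\pi/2}d\psi/(1+\cosh\alpha\cos\psi)=\alpha/\sinh\alpha$. Expanding
Eq.~(\ref{sigma}) to order $p^2$ gives the coefficient
$r(1+g^2I)+g^2r^2\partial_rI$. The change of $r$ is therefore
\begin{equation}
\delta r=g^2r^2\,\partial_rI .
\label{dr}
\end{equation}

We now turn to the vertex. Let $k$ denote a particle and $q$ a hole, and let each
integral below include its factors $(2\pi)^{-2}$. The energy denominators are
\begin{equation}
E_k=\lambda+\xi_k+\epsilon_k,\qquad E_q=\lambda-\xi_q+\epsilon_q,\qquad
E_{kq}=\lambda+\xi_k-\xi_q+\epsilon_{k-q}.
\end{equation}
The second order term is $-g^2(\Pi_p-\Pi_h)$, with $\Pi_p=\int_k1/E_k$ and
$\Pi_h=\int_q1/E_q$. It vanishes exactly, by the symmetry
$k_x\leftrightarrow k_y$.

At third order the open fermion line either has one vertex, straddled by a
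particle-hole bubble, or passes through three vertices. The first possibility
gives $g^3I$, which cancels against ${\cal Z}$. In the second, the middle vertex
of the line may lie between the other two in time, which gives
$g^3(\Pi_p^2+\Pi_h^2)$. In the four remaining time orderings the line contains one
particle and one hole, and their sum is
$-2g^3\int_{k,q}(E_k^{-1}+E_q^{-1})/E_{kq}$. Since
$\Pi_p^2+\Pi_h^2=2\Pi_p\Pi_h$, the total is
\begin{equation}
\delta g=2g^3\int_{k,q}\frac{E_{kq}-E_k-E_q}{E_kE_qE_{kq}} .
\label{dg}
\end{equation}
Near the saddle the numerator is $-2r\,k\cdot q-\lambda$. The term $\lambda$ gives
a finite constant. The other term vanishes with $k$ or $q$, so only a single
logarithm remains.

To find its coefficient we drop $\lambda$ from the denominators and set
\begin{equation}
k=\pm\sqrt{E_k}\Big(\frac{\cosh\eta}{\sqrt{1+r}},\frac{\sinh\eta}{\sqrt{1-r}}\Big),
\qquad
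q=\pm\sqrt{E_q}\Big(\frac{\sinh\eta'}{\sqrt{1-r}},\frac{\cosh\eta'}{\sqrt{1+r}}\Big)
\label{hyper}
\end{equation}
in the original axes. The particle and hole conditions become
$|\eta|,|\eta'|<\alpha/2$. Recoil thus cuts off the rapidity logarithms that
complicate the theory of interacting van Hove fermions \cite{kapustin}. For each
sign, $d^2k=\frac12\coth\alpha\,dE_k\,d\eta$, and likewise for $q$. Put
$E_k=Ee^{u}$ and $E_q=Ee^{-u}$. Then
\begin{equation}
r\,k\cdot q=E\sigma,\qquad E_{kq}=2E(\cosh u-\sigma),\qquad
\sigma=\pm\frac{\sinh(\eta+\eta')}{\sinh\alpha}.
\end{equation}
The integral over $\ln E$ gives $s$, so that for any function $F$
\begin{equation}
\int_{k,q}\frac{F(u,\sigma)}{E_kE_q}=\frac{s\coth^2\alpha}{8\pi^4}
\int_{-\alpha}^{\alpha}\!dw\,(\alpha-|w|)\int_{-\infty}^{\infty}\!du\,
F\Big(u,\frac{\sinh w}{\sinh\alpha}\Big).
\label{measure}
\end{equation}
In Eq.~(\ref{dg}), $F=-\sigma/(\cosh u-\sigma)$. Its even part in $\sigma$ is
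$-\sigma^2/(\cosh^2u-\sigma^2)$, whose integral over $u$ is
$-2\vartheta\tan\vartheta$, with $\sigma=\sin\vartheta$. Using
$dw=\tanh w\cot\vartheta\,d\vartheta$, we obtain
$\delta g=-g^3s\,b(\alpha)\coth^2\alpha/(4\pi^4)$, where
\begin{equation}
b(\alpha)=4\int_0^{\pi/2}\!d\vartheta\;\vartheta\,(\alpha-w)\tanh w,\qquad
\sinh w=\sinh\alpha\,\sin\vartheta .
\label{b}
\end{equation}

The function $b$ is positive, so the coupling is not strictly marginal. For small
$\alpha$ we have $w=\alpha\sin\vartheta$ and $b\simeq(3-\pi^2/4)\,\alpha^2$. For
large $\alpha$ and $\vartheta>e^{-\alpha/2}$, we have
$\alpha-w=-\ln\sin\vartheta$ and $\tanh w=1$ up to $O(e^{-\alpha})$. The smaller
angles contribute $O(\alpha e^{-\alpha})$. Hence $b$ tends exponentially fast to
\begin{equation}
\nu=-4\int_0^{\pi/2}\vartheta\ln\sin\vartheta\,d\vartheta
=\frac{\pi^2}{2}\ln2-\frac74\,\zeta(3),
\label{nu}
\end{equation}
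where we used $-\ln\sin\vartheta=\ln2+\sum_{n\ge1}\cos(2n\vartheta)/n$.
Equations (\ref{I}), (\ref{dr}) and (\ref{b}) give the flow
\begin{align}
\frac{d\ln{\cal Z}}{ds}&=-\frac{g^2}{8\pi^4}\Big(\alpha^2+\frac{\pi^2}{4}\Big),
\label{flowZ}\\
\frac{d\alpha}{ds}&=\frac{g^2}{4\pi^4}\,\alpha\coth^2\alpha,
\label{flowa}\\
\frac{dg}{ds}&=-\frac{g^3}{4\pi^4}\,b(\alpha)\coth^2\alpha .
\label{flowg}
\end{align}
These equations are regular at $r=1$ when written for $\alpha^2$.

Because the mass grows, small $g$ alone does not justify them. We need the size
of the higher orders uniformly as $r\to0$. At one saddle the momentum integrals in
$G$ can be done explicitly:
\begin{equation}
G=\frac{f(z)}{4\pi^2\tau},\qquad f(z)=-e^{-z}\,{\rm Ei}(z),\qquad
z=\frac{x_1x_2}{2\tau}.
\end{equation}
Along the path $z=r\,y_1y_2$, where $y_1$ and $y_2$ are independent standard
Gaussian variables. By Eq.~(\ref{hyper}), the average of $f$ is
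$a\equiv\alpha\coth\alpha$. We split each line into this static part and a
fluctuation,
\begin{equation}
G=\frac{a+\phi}{4\pi^2\tau},\qquad\langle\phi\rangle=0 .
\end{equation}
The function $f(z)+\ln|z|$ is continuous at $z=0$ and grows at most
logarithmically, and $zf'(z)$ is bounded. Consequently $\phi$ has moments, and a
continuity in the mean, that are controlled uniformly for $r\le1$. As $r\to0$ it
tends to $-\ln|y_1y_2|$ plus a constant. After rescaling $X$ by $\sqrt r$, the
path measure does not contain $r$ either. The cluster estimates then hold with
constants independent of $r$, apart from the explicit powers of $a$. A correction
with $n$ fermion lines, $m$ of them of type $\phi$, has relative size
$O(g^na^{n-m})$. Counterterms are counted with the lines they contain.

Diagrams with $m=0$ do not depend on the path, so they do not renormalize the
mass. They are the diagrams of the x-ray problem \cite{nd}. Their loops factor
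out, and the open line sums to $g/[1+i(ga/4\pi)\,{\rm sgn}\,\omega]$, which
contains no logarithm. Thus they do not renormalize the coupling either. Diagrams
with $m=1$ do not contribute to $\Gamma$, because at zero external momenta $\phi$
is the only path dependent factor and its average vanishes. The terms of order
$g^n$ in the three flows are therefore bounded as follows:
\begin{equation}
\frac{d\ln{\cal Z}}{ds}:\ O(g^na^n),\qquad
\frac{d\ln r}{ds}:\ O(g^na^{n-1}),\qquad
\frac{d\ln g}{ds}:\ O(g^na^{n-2}).
\label{orders}
\end{equation}
Only even $n$ occur, and the terms with $n=2$ attain these bounds. Each of
Eqs.~(\ref{flowZ})--(\ref{flowg}) thus has a relative error $O(g^2a^2)$, and the
expansion parameter is $ga$.

This representation also gives an independent check of $\nu$. For $r\to0$, the
logarithm in $\delta g$ comes from two $\phi$ lines that leave the middle vertex
in the same time direction. If their durations have the ratio $\rho^2<1$, their
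Gaussian variables have correlation $\rho$. For such a pair the covariance of
$\ln|y|$ and $\ln|y'|$ is $\frac12\arcsin^2\rho$. Adding the two spatial components
and the four time orderings,
\begin{equation}
\delta g=-\frac{4g^3s}{(4\pi^2)^2}\int_0^1\frac{d(\rho^2)}{\rho^2}\,\arcsin^2\rho
=-\frac{\nu\,g^3s}{4\pi^4},
\end{equation}
in agreement with Eqs.~(\ref{nu}) and (\ref{flowg}).

We can now integrate the flow. The initial values differ from $g_0$, $r_0$ and
${\cal Z}=1$ by relative terms $O(g_0^2)$, and we put $\cosh\alpha_0=1/r_0$.
Dividing Eq.~(\ref{flowg}) by Eq.~(\ref{flowa}) gives
\begin{equation}
\frac{d\ln g}{d\ln\alpha}=-b(\alpha)\,\big[1+O(g^2a^2)\big].
\label{ratio}
\end{equation}
The decisive fact is that $\nu>1$. Choose $\alpha_*\ge\alpha_0$ beyond which
$b>1.2$. Up to $\alpha_*$ the coupling decreases, so $ga=O(g_0)$. Beyond
$\alpha_*$, for small $g_0$, the product $|g|a$ itself decreases at least as fast
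as $\alpha^{-0.1}$. The expansion parameter therefore stays $O(g_0)$ along the
entire flow and tends to zero. Moreover the error in Eq.~(\ref{ratio}) has a
convergent integral over $\ln\alpha$, so that
\begin{equation}
g=g_0\,e^{-W(\alpha)}\big[1+O(g_0^2)\big],\qquad
W(\alpha)=\int_{\alpha_0}^{\alpha}\frac{b(y)}{y}\,dy .
\label{g}
\end{equation}
Since $g$ does not vanish at any finite $\alpha$, Eq.~(\ref{flowa}) drives
$\alpha$ to infinity, and $g\propto\alpha^{-\nu}$. Higher orders change the
amplitude of this law but not its exponent. Then $\alpha\propto s^{1/2\nu}$, and
$1/r$ grows more slowly than any power of $1/\lambda$. The lattice corrections,
which fall off as powers of $\lambda$, consequently remain negligible.

It remains to return to the finite lattice. Measured from a saddle, the allowed
$k_1$ and $k_2$ are odd multiples of $\pi/(\sqrt2\,l)$. All denominators are
then at least of order $1/L$, which takes the place of $\lambda$. The short time
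divergences are those of the infinite lattice, provided the exact finite size
threshold is subtracted. Hence $Z$ equals ${\cal Z}$ at $s=\ln L$, times a series
in the running coupling with no logarithms of $L$. A line of duration $\tau$ is
built from modes with
$\sqrt{r/\tau}\lesssim|k_{1,2}|\lesssim1/\sqrt{r\tau}$. It is insensitive to the
size of the system for $\tau\ll rL$, and exponentially small for $\tau\gg L$. The
window in between has a width $O(a)$ in $\ln\tau$, and each unit of it contributes
$O(g^2a^2)$ by Eq.~(\ref{orders}). Therefore
\begin{equation}
\ln Z=\ln{\cal Z}\big|_{s=\ln L}+O(g^2a^3).
\label{match}
\end{equation}

Equations (\ref{flowZ}), (\ref{flowa}) and (\ref{g}) now give the weight in
parametric form:
\begin{align}
g_0^2\ln L&=4\pi^4\int_{\alpha_0}^{\alpha}\frac{\tanh^2y}{y}\,e^{2W(y)}\,dy,
\label{resL}\\
\ln Z&=-\int_{\alpha_0}^{\alpha}\Big(y^2+\frac{\pi^2}{4}\Big)\frac{\tanh^2y}{2y}\,dy .
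\label{resZ}
\end{align}
All corrections to these relations vanish in the limit $U\to0$, $L\to\infty$ at
fixed $U^2\ln L$.

At fixed small $U$ and $L\to\infty$, Eq.~(\ref{resZ}) gives
$\ln Z\simeq-\alpha^2/4$. The error in Eq.~(\ref{match}) is smaller by a factor
$O(g^2\alpha)$, which tends to zero. Define the finite constant
$B=\lim_{\alpha\to\infty}\alpha^\nu e^{-W(\alpha)}$. Then Eq.~(\ref{resL}) becomes
$g_0^2\ln L\simeq2\pi^4\alpha^{2\nu}/(\nu B^2)$, and
\begin{equation}
\ln Z\simeq-\frac14\ln^2\frac{m^*}{m}\simeq
-\frac14\left[\frac{\nu B^2}{2\pi^4}\,\frac{U^2}{t_c^2}\,\ln L\right]^{1/\nu},
\qquad\frac1\nu=0.7593\ldots
\label{final}
\end{equation}
Here $m^*/m=\cosh\alpha$ is the running mass ratio at the scale of the system.
This is Eq.~(\ref{main}), our central result. The amplitude has a relative
correction $O(U^2)$, while the exponent depends neither on $U$ nor on $t_d/t_c$.
The weight vanishes faster than any power of $1/\ln L$ and more slowly than any
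power of $1/L$. The local exponent $\theta=-d\ln Z/d\ln L$ tends to zero as
$(\ln L)^{1/\nu-1}$.

The same solution explains why a power law was seen numerically. For the Hubbard
model $\alpha_0=0$, and the expansion of Eqs.~(\ref{resL}) and (\ref{resZ}) gives
the leading logarithms
\begin{equation}
\ln Z=-\frac{g_0^2\ln L}{32\pi^2}
+\Big(3-\frac{\pi^2}{4}-\frac{4}{\pi^2}\Big)\frac{g_0^4\ln^2L}{128\pi^6}+\cdots .
\label{series}
\end{equation}
The first coefficient is $0.003166$. The preprint of Ref.~\cite{sorella} quotes
$0.00335$ without derivation, and we have not reproduced that number. Our value
can be checked with Eq.~(\ref{measure}), which at $r=1$ gives
\begin{equation}
I=\frac{s}{16\pi^4}\int_{-1}^{1}(1-|\sigma|)\,d\sigma
\int_{-\infty}^{\infty}\frac{du}{(\cosh u-\sigma)^2}=\frac{s}{32\pi^2},
\end{equation}
in agreement with Eq.~(\ref{I}). The second term of Eq.~(\ref{series}) would be
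absent for a true power law. It multiplies the local exponent by
$1-6.5\times10^{-4}\,g_0^2\ln L$. The coupling $U=4t$ is not small, but if we
use these formulas as a guide, $\theta$ starts from $0.051$ and drops by less than
$6\%$ up to $242$ sites. A logarithmic plot then looks straight. The asymptotic
regime requires $g_0^2\ln L\gg2\pi^4$, far beyond any simulation.

In conclusion, we have obtained the size dependence of the quasiparticle weight
of a single flipped spin in a half filled band, at weak coupling and on all
scales. The orthogonality catastrophe found numerically in Ref.~\cite{sorella}
persists in the thermodynamic limit, but it is not of the Luttinger type. The van
Hove points produce the logarithms. The particle-hole symmetry of the nested band
matters because it cancels the one-loop flow of the coupling. The two-loop flow
then leads to an infinitely heavy electron whose coupling to the sea vanishes,
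too slowly for a quasiparticle to survive.

Our analysis does not cover strong coupling, and in particular the case
$U=\infty$ also considered in Ref.~\cite{sorella}. A proof that goes beyond
order by order estimates remains open. The fourth order term of
Eq.~(\ref{series}) is a parameter free prediction against which a direct
evaluation of the lattice diagrams can be compared.

\begin{thebibliography}{99}
\bibitem{anderson90} P. W. Anderson, Phys. Rev. Lett. {\bf 64}, 1839 (1990).
\bibitem{anderson67} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{nd} P. Nozi\`eres and C. T. De Dominicis, Phys. Rev. {\bf 178}, 1097
(1969).
\bibitem{zotos} H. Castella and X. Zotos, Phys. Rev. B {\bf 47}, 16186 (1993).
\bibitem{orso} G. Orso, arXiv:2604.12475 (2026).
\bibitem{rosch} A. Rosch and T. Kopp, Phys. Rev. Lett. {\bf 75}, 1988 (1995).
\bibitem{sorella} S. Sorella, Phys. Rev. B {\bf 49}, 12373 (1994); preprint
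cond-mat/9308001.
\bibitem{pascual} G. Pascual, J. Boronat, and K. Van Houcke, Phys. Rev. Research
{\bf 7}, L042024 (2025).
\bibitem{cp} M. A. Caracanhas and R. G. Pereira, arXiv:1604.06249 (2016).
\bibitem{weinberg} S. Weinberg, Phys. Rev. {\bf 118}, 838 (1960); K. Hepp,
Commun. Math. Phys. {\bf 2}, 301 (1966).
\bibitem{pattnaik} P. C. Pattnaik, C. L. Kane, D. M. Newns, and C. C. Tsuei,
Phys. Rev. B {\bf 45}, 5714 (1992); J. Gonz\'alez, F. Guinea, and M. A. H.
Vozmediano, Europhys. Lett. {\bf 34}, 711 (1996).
\bibitem{kapustin} A. Kapustin, T. McKinney, and I. Z. Rothstein,
arXiv:1804.01713 (2018).
\end{thebibliography}
\end{document}
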